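\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of the bias interval theorem\\
for the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pemmasani recently proved a conjecture of Gu\'erin, Laulin, Raschel, and
Simon. The limit density of the superdiffusive elephant random walk with
memory $a$ has two local maxima when the initial bias lies in an interval
$(b_a,1-b_a)$ with $b_a>0$, and it has a single one otherwise. We give a
short proof that uses one recurrence and the convergence in law of the
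rescaled walk. The law of the walk is U-shaped on its range up to an
explicit time, and after that time it cannot gain a valley. So all the shape
information comes from one finite law. The same recurrence shows that the
limit density is entire. The proof also gives $b_a\ge(1-a)^2/4$, which
answers a question of Pemmasani.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{quote}\small\itshape
How can you tell that an elephant has been in the refrigerator?
By the footprints in the butter.\hfill\textup{(Traditional)}
\end{quote}

At each step the elephant random walk recalls a random step from its past
and either copies it or does the opposite. If it copies often enough, the
first step leaves a lasting mark on the rescaled position. A first step that
is sure to go right produces a limit density with one peak~\cite{glrs}. A
random first step mixes this density with its reflection, and a second peak
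may appear. Which first steps produce it? Gu\'erin, Laulin, Raschel, and
Simon conjectured that their biases fill an open interval around
$1/2$~\cite[Remark~2.1(b)]{glrs}, and Pemmasani~\cite{pem} proved this. We
show that his theorem follows from the law of the walk at one well-chosen
time.

The walk~\cite{st} is $S_n=X_1+\dots+X_n$, with steps in $\{-1,+1\}$. The
\emph{initial bias} is $q=\Prob(X_1=1)$. For $n\ge1$ the step $X_{n+1}$ is a
uniformly chosen one of $X_1,\dots,X_n$, whose sign is flipped with
probability $\varepsilon$. All the choices and flips are independent. The
\emph{memory} is $a=1-2\varepsilon$, and throughout $1/2<a<1$.

We quote one result. For every such $a$ and every $q\in[0,1]$, the ratio
$S_n/n^a$ converges almost surely, and hence in law, to a finite random
variable $L$ (see~\cite[Theorem~3.7]{bercu} and~\cite{bb}). We write
$g_{a,q}$ for the continuous density of $L$. Its existence is
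known~\cite{glr} and is proved again in Lemma~\ref{lem:entire}. Changing the
sign of $X_1$ reflects the whole walk. So, with $h_a=g_{a,1}$,
\begin{equation}\label{eq:mixture}
 g_{a,q}(u)=q\,h_a(u)+(1-q)\,h_a(-u).
\end{equation}

\subsection{The bias interval and its size}

\begin{theorem}[the bias interval]\label{thm:main}
Let $1/2<a<1$. There is a number $b_a$ with
\[
 \frac{(1-a)^2}{4}\le b_a\le\frac12
\]
for which the following holds. If $b_a<q<1-b_a$, then $g_{a,q}$ has exactly
two local maxima. For every other $q\in[0,1]$, and in particular for $q=b_a$
and $q=1-b_a$, it increases strictly up to some point and decreases strictly
after it. It is then unimodal with a single local maximum.
\end{theorem}

With $b_a>0$ in place of the explicit lower bound, this is the main theorem
of Pemmasani~\cite[Theorem~1.1]{pem}. He also shows that
$\limsup_{a\uparrow1}b_a/(1-a)^2\le82$, and he asks for a lower bound of the
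same order~\cite[Proposition~3.7 and Section~5]{pem}.
Theorem~\ref{thm:main} supplies one, so $b_a$ has exact order $(1-a)^2$ as
$a\uparrow1$. His further theorems locate the memory at which the interval
becomes nonempty and give the critical exponents there. We neither use nor
reprove them.

\subsection{From one finite law to the limiting shape}

The differences of the law of $S_n$ obey a recurrence in which each entry is
passed to its two neighbors with certain weights. For first differences only
two weights can be negative, one at each end of the row. Both change sign at
the time
\[
 m=\lceil a/\varepsilon\rceil .
\]

\emph{Before time $m$.} The negative weights work in our favor. They feed
negative values in from the left and positive values in from the right. This
keeps the law U-shaped on its range.

\emph{After time $m$.} No weight is negative. Every valley of a later law
can then be traced back to the law of $S_m$, which has room for only one.
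When $q$ is close to one the law of $S_m$ has no valley at all, as we see by
comparing two of its values. This gives the lower bound on $b_a$.

\emph{The limit.} Convergence in law carries these facts to $g_{a,q}$. To
exclude flat pieces we apply the recurrence to differences of order $r$. It
contracts their $\ell^1$ norm from time $rm$ on, and the resulting Fourier
bound makes $g_{a,q}$ entire.

\emph{Where the steps are proved.} Lemma~\ref{lem:rec} is the recurrence.
Lemma~\ref{lem:early} treats the times up to $m$, and
Proposition~\ref{prop:finite} treats the later ones.
Lemmas~\ref{lem:entire} and~\ref{lem:signs} give the passage to the limit,
and Section~\ref{sec:interval} finds the interval.

\subsection{Prior work}

Gu\'erin, Laulin, Raschel, and Simon~\cite[Section~2]{glrs} prove
unimodality for $q=1$ by an induction on first differences. The condition
$n\ge a/\varepsilon$ already occurs there, in an equivalent form, in their
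treatment of the right end of the row. The recurrence for higher differences
is in Trinas and Valle~\cite{tv}. They use the positivity of the weights at
large times to contract the supremum norm at orders zero and one, and
Pemmasani does so at every order~\cite[Lemma~A.1]{pem}.
Lemma~\ref{lem:entire} is an $\ell^1$ version of this estimate that keeps
track of the order. That nonnegative weights add no sign change is a basic
case of variation diminution~\cite{karlin}.

The closest work is~\cite{pem}, and we keep several of its ideas. The
reflection inequality, the parents of an entry, and the barrier at the
center of the row come from its Proposition~2.6. The use of a condition that
is affine in $q$ comes from its Theorem~3.3. It also excludes flat pieces by
analyticity, and its Lemma~A.1 sums by parts against a test function.

The savings are in three places. First, \cite{pem} bounds the number of
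modes by studying the sequences of end values and attaching their whole
future to each row. We replace this by the split at time $m$. Second,
\cite{pem} obtains $b_a>0$ from the inequality $h_a'>0$ on $(-\infty,0]$ and
a compactness argument. That route uses the log-concavity of an auxiliary
walk, a backward Markov chain, and sign bounds for second differences. We
replace it by one inequality at time $m$. Third, \cite{pem} derives
analyticity from the fixed-point equation of~\cite{glr}, while we read it
off the recurrence. We also need no local limit theorem, and we do not
assume that $h_a$ is unimodal.

\section{Finite shape bounds}\label{sec:finite}

This section proves Proposition~\ref{prop:finite}, which holds all the shape
information that we need. For $x\in\mathbb Z$ put
\[
 p_n(x)=\Prob(S_n=x),\qquad \delta f(x)=f(x+1)-f(x-1),\qquad
 d_n=\delta p_n .
\]
Note that $\delta^rp_n(x)=0$ unless $|x|\le n+r$ and
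$x\equiv n+r\pmod 2$. Given the first $n$ steps, with $S_n=y$, the recalled
step is $+1$ with probability $(n+y)/(2n)$. So $X_{n+1}=\pm1$ with
probability $\lambda_n(\pm y)$, where
\[
 \lambda_n(y)=\frac12+\frac{ay}{2n}.
\]

\begin{lemma}[recurrence for all differences]\label{lem:rec}
For $n\ge1$, $r\ge0$, and $x\in\mathbb Z$,
\begin{equation}\label{eq:rec}
 \delta^rp_{n+1}(x)=\lambda_n(x-1-r)\,\delta^rp_n(x-1)
                   +\lambda_n(-x-1-r)\,\delta^rp_n(x+1).
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$, condition on $S_n$. Now let
$T_rf(x)=\lambda_n(x-1-r)f(x-1)+\lambda_n(-x-1-r)f(x+1)$. Since $\lambda_n$
is affine, $\delta T_rf(x)$ and $T_{r+1}\delta f(x)$ both expand to
\[
 \lambda_n(-x-2-r)f(x+2)+\frac{ax}{n}f(x)-\lambda_n(x-2-r)f(x-2).
\]
The lemma follows by induction on $r$.
\end{proof}

In words, the entry of $\delta^rp_n$ at the site $y$ is sent to $y\pm1$ with
the \emph{weights} $\lambda_n(\pm y-r)$. For $|y|\le n+r$ each weight is at
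least $\lambda_n(-n-2r)=\varepsilon-ar/n$. Hence, on these sites,
\begin{equation}\label{eq:weights}
 \text{the two weights have sum $1-ar/n$, and they are nonnegative
 if $n\ge rm$.}
\end{equation}

\begin{lemma}[reflection]\label{lem:reflect}
If $q\ge1/2$, then $p_n(x)\ge p_n(-x)$ for all $n\ge1$ and $x\ge0$. In
particular, $d_n(0)\ge0$.
\end{lemma}

\begin{proof}
The function $e_n(x)=p_n(x)-p_n(-x)$ also satisfies \eqref{eq:rec} with
$r=0$. We have $e_1\ge0$ on $[0,\infty)$ and $e_n(0)=0$ for every $n$. For
$x\ge1$ the value $e_{n+1}(x)$ is a nonnegative combination of $e_n(x-1)$
and $e_n(x+1)$, so the claim follows by induction.
\end{proof}

\subsection{The first \texorpdfstring{$m$}{m} steps}

Now take $r=1$. The row $d_n$ has two \emph{end sites} $\pm(n+1)$, where
\begin{equation}\label{eq:ends}
 d_n(-n-1)=p_n(-n)\ge0,\qquad d_n(n+1)=-p_n(n)\le0,
\end{equation}
and it has the \emph{inner sites} $1-n,3-n,\dots,n-1$. Both weights of an
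inner site are at least $\lambda_n(-n)=\varepsilon>0$. An end site sends its
entry inward with weight $\varepsilon-a/n$, which is negative exactly when
$n<m$.

A \emph{parent} of a nonzero entry $d_{n+1}(x)$ is a site $x'=x\pm1$ at
which $d_n$ has the same strict sign. Suppose that $d_{n+1}$ has opposite
signs at $x<y$, and that these entries have parents $x'$ and $y'$. Then
$y\ge x+2$ by parity, so $x'\le y'$. The signs differ, so $x'<y'$. Thus
\emph{parents keep the order of entries with opposite signs}.

\begin{lemma}[the early laws are U-shaped]\label{lem:early}
Let $1\le n\le m$. There are no inner sites $x<y$ with $d_n(x)>0>d_n(y)$.
\end{lemma}

\begin{proof}
For $n=1$ there is only one inner site. Assume the claim for some $n<m$, and
suppose that $d_{n+1}(x)>0>d_{n+1}(y)$ with $-n\le x<y\le n$. The inward
weight of the ends of row $n$ is negative. By \eqref{eq:ends}, the left end
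therefore contributes a nonpositive amount to the site $-n$, and the right
end contributes a nonnegative amount to the site $n$. They reach no other
site of $[-n,n]$.

Since $x\ne n$, a positive contribution to $d_{n+1}(x)$ must come from an
inner site. Since $y\ne-n$, a negative contribution to $d_{n+1}(y)$ must
come from an inner site. Inner weights are positive, so these two sites are
parents. They keep the order, which contradicts the claim for $n$.
\end{proof}

\subsection{The later steps}

A \emph{valley} of $p_n$ is a pair $x<y$ with $d_n(x)<0<d_n(y)$. We say that
it \emph{starts} at $x$. Two valleys $(x_1,y_1)$ and $(x_2,y_2)$ are
\emph{successive} if $y_1<x_2$. We use the same words for a smooth density
$g$, with $g'$ in place of $d_n$.

\begin{proposition}[at most one valley]\label{prop:finite}
Let $q\ge1/2$ and $n\ge m$. Then $p_n$ has the following properties.
\begin{enumerate}[(a)]
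\item It does not have two successive valleys.
\item It has no valley that starts at a positive point.
\item If $q\ge1-\varepsilon^2$, it has no valley.
\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to $n=m$, and then we read the three properties from
Lemma~\ref{lem:early}.

\emph{Reduction to time $m$.} Let $n\ge m$. By \eqref{eq:weights} the
weights are nonnegative, so every nonzero entry of $d_{n+1}$ has a parent.
Parents keep the order. So a valley of $p_{n+1}$ yields a valley of $p_n$,
and two successive valleys yield two successive valleys. If a valley of
$p_{n+1}$ starts at $x>0$, then the parent of $d_{n+1}(x)$ satisfies
$x'\ge0$. Also $x'\ne0$, because $d_n(0)\ge0$ by Lemma~\ref{lem:reflect}.
Hence each property passes from $p_n$ to $p_{n+1}$.

\emph{Properties (a) and (b).} By \eqref{eq:ends}, both sites of a valley of
$p_m$ are inner. Two successive valleys would give inner sites $y_1<x_2$
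with $d_m(y_1)>0>d_m(x_2)$, and Lemma~\ref{lem:early} forbids this. If a
valley starts at $x>0$, the same lemma gives $d_m\le0$ at all inner sites to
the left of $x$. Summing over $-x,2-x,\dots,x$ gives
$p_m(x+1)-p_m(-x-1)<0$, contrary to Lemma~\ref{lem:reflect}.

\emph{Property (c).} One way to reach $2-m$ at time $m$ is to step right
once and then always left. On this path, step $j+1$ has conditional
probability $\lambda_j(j-2)=1-\varepsilon-a/j$. This equals $\varepsilon$
for $j=1$, and it is at least $(1-\varepsilon)(1-1/j)$ for $j\ge2$. Since
$m-1<1/\varepsilon$,
\[
 p_m(2-m)\ge\frac{q\,\varepsilon(1-\varepsilon)^{m-2}}{m-1}
 >q\,\varepsilon^2(1-\varepsilon)^{m-2}.
\]
If $q\ge1-\varepsilon^2$, then $\varepsilon^2\ge1-q$ and
$q\ge1-\varepsilon$. So the right side is at least
$(1-q)(1-\varepsilon)^{m-1}=p_m(-m)$. Thus $d_m$ is positive at its leftmost
inner site $1-m$. By Lemma~\ref{lem:early} no inner entry is negative, and
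there is no valley.
\end{proof}

\section{The shape of the limit density}\label{sec:limit}

We first show that the limit has an entire density and that the signs of its
derivative occur in the finite rows. Then we prove Theorem~\ref{thm:main}.

\subsection{Regularity and signs}

\begin{lemma}[the density is entire]\label{lem:entire}
For every $q\in[0,1]$, the characteristic function $\phi$ of $L$ satisfies
\[
 |\phi(t)|\le3\exp\Bigl(-\frac{a}{em}\,|t|^{1/a}\Bigr)\qquad(t\in\mathbb R).
\]
Hence $L$ has a density $g_{a,q}$ that extends to an entire function and
tends to zero at $\pm\infty$ on the real line. The zeros of $g_{a,q}'$ are
isolated.
\end{lemma}

\begin{proof}
Fix $r\ge1$. By \eqref{eq:weights}, we have
$\|\delta^rp_{n+1}\|_1\le(1-ar/n)\|\delta^rp_n\|_1$ for $n\ge rm$. Also
$\|\delta^rp_{rm}\|_1\le2^r$. So for $N\ge rm$,
\[
 \|\delta^rp_N\|_1\le2^r\exp\Bigl(-ar\sum_{n=rm}^{N-1}\frac1n\Bigr)
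 \le2^r\Bigl(\frac{rm}{N}\Bigr)^{ar}.
\]
On the other hand,
$\sum_x\delta^rp_N(x)e^{i\theta x}=(-2i\sin\theta)^r\,\E e^{i\theta S_N}$.
Take $\theta=t/N^a$, multiply by $(N^a/2)^r$, and let $N\to\infty$. This
gives
\[
 |t|^r|\phi(t)|\le(rm)^{ar}\qquad(r\ge1).
\]
With $r=\lfloor|t|^{1/a}/(em)\rfloor$ we get $|\phi(t)|\le e^{-ar}$, which
is also true if this $r$ is zero. The stated bound follows, as $e^a<3$.

Since $1/a>1$, the inversion integral
$\frac1{2\pi}\int e^{-itu}\phi(t)\,dt$ converges locally uniformly for
complex $u$. So the density is entire, and it tends to zero at $\pm\infty$
by the Riemann--Lebesgue lemma. It is not constant, so its derivative has
isolated zeros.
\end{proof}

\begin{lemma}[signs of the limit occur in the rows]\label{lem:signs}
Let $g=g_{a,q}$, let $g'(u)\ne0$, and let $I$ be an open interval containing
$u$. For all large $n$ there is a site $x$ with $x/n^a\in I$ at which $d_n$
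has the strict sign of $g'(u)$.
\end{lemma}

\begin{proof}
Choose a smooth $\psi\ge0$ with $\psi(u)>0$, whose support is a compact
subset of $I$ on which $g'$ has the sign of $g'(u)$. Summation by parts and
convergence in law give
\[
 \frac{n^a}2\sum_xd_n(x)\,\psi\Bigl(\frac x{n^a}\Bigr)
 =\frac{n^a}2\,\E\Bigl[\psi\Bigl(\frac{S_n-1}{n^a}\Bigr)
                      -\psi\Bigl(\frac{S_n+1}{n^a}\Bigr)\Bigr]
 \longrightarrow-\E\psi'(L)=\int\psi g'.
\]
Here the difference quotients of $\psi$ converge uniformly. The limit has
the sign of $g'(u)$, so for large $n$ some term of the sum has this sign.
\end{proof}

\subsection{The bias interval}\label{sec:interval}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass the finite bounds to the limit, count the maxima, and then show that
the biases without a valley are cut out by affine inequalities. By
\eqref{eq:mixture} we have $g_{a,1-q}(u)=g_{a,q}(-u)$, so it is enough to
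treat $q\ge1/2$. Write $g=g_{a,q}$.

\emph{Passing to the limit.} Properties (a), (b), and (c) of
Proposition~\ref{prop:finite} hold for $g$. Indeed, a violation would
consist of two or four points at which $g'$ has prescribed strict signs.
Surround them by disjoint open intervals, taken inside $(0,\infty)$ in case
(b). Lemma~\ref{lem:signs} then gives the same violation for $p_n$ when $n$
is large.

Next, Lemma~\ref{lem:reflect} and convergence in law give
$\int_Jg\ge\int_{-J}g$ for every interval $J\subset(0,\infty)$. By
continuity,
\begin{equation}\label{eq:dominance}
 g(-u)\ge g(u)\qquad(u<0).
\end{equation}

\emph{Counting maxima.} The zeros of $g'$ are isolated, so the local maxima
of $g$ are exactly the points where $g'$ passes from positive to negative.
The function $g$ is nonnegative, tends to zero at $\pm\infty$, and vanishes
on no half-line. So $g'$ takes positive values arbitrarily far to the left
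and negative values arbitrarily far to the right.

If $g$ has no valley, every point with $g'>0$ lies to the left of every
point with $g'<0$. Then $g$ increases strictly up to some point and
decreases strictly after it. If $g$ has a valley $(u,v)$, it has a local
maximum to the left of $u$ and another to the right of $v$. Three local
maxima would give two successive valleys, so by (a) there are exactly two.

\emph{The interval.} We claim that $g$ has no valley if and only if $g'\ge0$
on $(-\infty,0]$. If $g'\ge0$ there, a valley would start at a positive
point, and (b) excludes this. Otherwise $g'(u)<0$ for some $u<0$, by
continuity. Then \eqref{eq:dominance} forces $g'(v)>0$ for some
$v\in(u,-u)$, and $(u,v)$ is a valley.

By \eqref{eq:mixture}, the biases in $[1/2,1]$ without a valley therefore
form the set
\[
 U=\bigl\{q\in[\tfrac12,1]:\ q\,h_a'(u)-(1-q)\,h_a'(-u)\ge0
 \text{ for all }u\le0\bigr\}.
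\]
Each inequality is affine in $q$, so $U$ is closed and convex. By (c) it
contains $[1-\varepsilon^2,1]$. Hence $U=[1-b_a,1]$ for some $b_a$ with
$\varepsilon^2\le b_a\le1/2$. The density has a single local maximum for
$q\in U$, and it has exactly two for $1/2\le q<1-b_a$. Since
$\varepsilon^2=(1-a)^2/4$, the theorem is proved.
\end{proof}

\section{Open problems}

\paragraph{The constant near one.}
By Theorem~\ref{thm:main} and~\cite[Proposition~3.7]{pem}, every limit point
of $b_a/(1-a)^2$ as $a\uparrow1$ lies in $[1/4,82]$. Does the ratio
converge, and if so, to what?

\paragraph{Dependence on the memory.}
Pemmasani asks whether $b_a$ decreases strictly wherever
$b_a<1/2$~\cite[Section~5]{pem}. Our proof keeps $a$ fixed and leaves this
question open.

\end{document}
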